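# The quantum Ngô action: maximality, uniqueness, and extension to quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Zvi and Gunningham constructed a braided functor from modules over the nil-DAHA to the Drinfeld center of the category of Harish-Chandra bimodules. We prove that this functor is unique and that it accounts for *all* exact central objects. In particular, a conjugation-equivariant $D$-module on a reductive group has $t$-exact convolution if and only if it is the Ngô transform of a module that is flat over the center of $U\mathfrak g$. We also construct the Ngô functor for quantum groups over an arbitrary commutative ring, including roots of unity and positive characteristic.

## 1. Introduction

### Previous results

Let $G$ be a connected complex reductive group, $U=U\mathfrak g$, and $Z$ the center of $U$. Let $\mathcal H$ be the abelian monoidal category of Harish-Chandra bimodules. Its Drinfeld center $\mathcal Z(\mathcal H)$ is the category of conjugation-equivariant $D$-modules on $G$ [BFO]. Let $\mathcal W$ be the category of bi-Whittaker $D$-modules, or equivalently of nil-DAHA modules [Gi, Lo].

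- Ben-Zvi and Gunningham [BZG, Theorems 1.2 and 1.3] used derived Satake to lift $E\mapsto U\otimes_ZE$ to an $E_2$-functor into $\mathcal D(G/G)$, the *quantum Ngô functor*. They prove a cohomologically sheared version and sketch the unsheared one.
- Gannon and Ginzburg [GG, §§1.1–1.3] proved the strongest $D$-module result I know. They construct an exact, fully faithful braided functor $\mathcal W\to\mathcal Z(\mathcal H)$. Its image consists of the *very central* modules, whose direct image to $G/N$ is supported on $B/N$. These are exactly the $F$ for which $U\otimes_ZF^G\to F$ is bijective. They deduce the Braverman–Kazhdan exactness conjecture for $D$-modules.
- Bezrukavnikov and Deshpande [BD], building on Chen [Ch], obtained related $\ell$-adic equivalences.

These results describe the image by a support condition or a generation condition. They do not say whether $\mathcal D(G)$ has other exact central symmetries. Indeed, [BZG, Remark 2.3] observes that the direct categorical analogue of Kostant's theorem, "center = Whittaker reduction", fails, and suggests a maximality property instead.

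For quantum groups, Harish-Chandra bimodules are studied in [BBJ, GJV, Vu]. I know of no earlier Ngô functor in that setting.

### New results

We treat three cases together. Definitions are in §2.

- **(L)** $k=\mathbb C$, $G$ is connected reductive, and $U=U\mathfrak g$.
- **(I)** $G$ is semisimple and simply connected, $k=\mathbb Z[v^{\pm1}]$ with $v=q^{1/d}$, and $U$ is the reflection equation algebra. This is an integral form of the ad-finite part of $U_q\mathfrak g$.
- **(Q)** The base change of (I) to $k=\mathbb C$, with $v$ transcendental.

In (I) and (Q), $\mathcal W$ is the category of modules over the $q$-difference nil-DAHA. Call $E\in\mathcal W$ *flat* if it is flat over $Z$. Call $F\in\mathcal Z(\mathcal H)$ *flat* if $F\otimes_U-$ is exact on $\mathcal H$. The flat objects form full monoidal subcategories $\mathcal W^\flat$ and $\mathcal Z(\mathcal H)^\flat$.

**Theorem A (existence).** *In all three cases, $E\mapsto U\otimes_ZE$ lifts to an exact, fully faithful, braided monoidal functor*
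$$\mathrm{Ngo}:\mathcal W\longrightarrow\mathcal Z(\mathcal H).$$
*In case (I) this remains true after base change to any commutative $k$-algebra. In cases (L) and (Q) the functor extends to a $t$-exact $E_2$-functor $D(\mathcal W)\to\mathcal Z(D(\mathcal H))$.*

**Theorem B (maximality).** *In cases (L) and (Q), $\mathrm{Ngo}$ restricts to a braided equivalence*
$$\mathcal W^\flat\xrightarrow{\ \sim\ }\mathcal Z(\mathcal H)^\flat .$$
*In particular, the braiding between any two flat central objects is symmetric.*

**Theorem C (uniqueness).** *In cases (L) and (Q), $\mathrm{Ngo}$ is the only lift of $U\otimes_Z-:\mathcal W\to\mathcal H$ to $\mathcal Z(\mathcal H)$ that sends the unit to the unit.*

Thus in case (L) our functor is that of [GG].

**Corollary D.** *For an object $F$ of the equivariant derived category $\mathcal D(G/G)$, the following are equivalent.*

1. *Convolution with $F$ is $t$-exact on $\mathcal D(G)$.*
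2. *$F\cong\mathrm{Ngo}(E)$ for a flat $E\in\mathcal W$.*
3. *$F$ is a very central $D$-module in degree $0$, and $F^G$ is flat over $Z$.*

*These conditions hold for every equivariant $D$-module that is finitely generated over $U\mathfrak g$.*

So every central action on $\mathcal D(G)$ by $t$-exact functors factors uniquely through the quantum Ngô action. Also, the Braverman–Kazhdan exactness property implies their vanishing property for an arbitrary equivariant complex.

Theorems B and C, the implication (1)⇒(2) and the last sentence of Corollary D are new already in the setting of [BZG]. Theorem A is new in cases (I) and (Q). In case (L) it is known, but we need our construction of it.

There are two limitations. I do not construct a $q$-analogue of the Whittaker left inverse of [BZG] on the whole center. And Theorem B does not survive all specializations: at $v=1$ the category $\mathcal H=\mathrm{QCoh}(G/G)$ is symmetric, so every equivariant vector bundle is flat and central.

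The idea of putting a half-braiding on $U\otimes_ZE$ comes from [BZG, GG]. We write one down generically and check it in codimension one. This follows the spirit of Ngô's Hartogs argument [N] and of the rank-one reductions of Soergel and of Bezrukavnikov–Finkelberg. Neither Satake nor Whittaker reduction is used.

## 2. Set-up and quoted facts

Let $\Lambda$ be the character lattice of a maximal torus with Lie algebra $\mathfrak t$. Let $\Lambda_0$ be the root lattice and $W$ the Weyl group. Put $\widetilde W=\Lambda\rtimes W$, with translations $t_\mu$. In the quantum cases $d$ is chosen so that $d(\Lambda,\Lambda)\subset\mathbb Z$.

### 2.1. The nil-DAHA

The group $\widetilde W$ acts faithfully on the following regular domain $S$, with $W$ acting as usual.

- In (L), $S=\mathrm{Sym}\,\mathfrak t$ and $t_\mu(h)=h+\mu(h)$.
- In (I) and (Q), $S=k[X^\beta:\beta\in\Lambda]$ and $t_\mu X^\beta=q^{2(\mu,\beta)}X^\beta$.

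Put $K=\mathrm{Frac}\,S$ and $Z=S^W$. The ring $Z$ is a polynomial ring over $k$. Subscripts $S$, $K$, $R$ denote extension of scalars from $Z$, taken on the right for bimodules.

An *affine reflection* is an element $r=t_{n\alpha}s_\alpha$, with $\alpha$ a root and $n\in\mathbb Z$. The ideal generated by $(1-r)S$ is principal, with generator
$$\alpha_r=\alpha^\vee+n\quad\text{in (L)},\qquad \alpha_r=1-q^{-n(\alpha,\alpha)}X^{-\alpha}\quad\text{in (I), (Q)}.$$
The nil-DAHA $\mathbb H\subset K\rtimes\widetilde W$ is generated by $S$, $\widetilde W$ and the operators $\partial_r=\alpha_r^{-1}(1-r)$. Put $\mathcal W=\mathbb H\text{-mod}$.

We use the following standard facts [KK, HLS].

- $\mathbb H$ is a free left $S$-module. A basis consists of products of simple $\partial_r$ along reduced words, times elements of length zero.
- $S$ is free over $Z$. Together with the $\partial_r$ for $r\in W$, it generates $\mathrm{End}_Z(S)$.

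By Morita theory every $\mathbb H$-module is canonically $E_S=S\otimes_ZE$ for a $Z$-module $E$. We denote the object by $E$. Free $\mathbb H$-modules are flat.

For a flat $Z$-module $E$, an $\mathbb H$-structure is the same as a semilinear $\widetilde W$-action on $E_S$ that extends the action of $W$ on the factor $S$ and satisfies
$$(1-r)E_S\subset\alpha_rE_S\quad\text{for every affine reflection }r.\tag{1}$$

The category $\mathcal W$ is symmetric monoidal under $\otimes_Z$. The group $\widetilde W$ acts diagonally, and $\partial_r(e\otimes e')=\partial_re\otimes e'+re\otimes\partial_re'$. In case (L) this is the Whittaker category of [BZG, §2.6.3].

We will also use the identity
$$t_\beta\,(t_{n\alpha}s_\alpha)\,t_{-\beta}=t_{(n+\langle\beta,\alpha^\vee\rangle)\alpha}\,s_\alpha.\tag{2}$$
It shows that for simply connected $G$, every affine reflection is conjugate in $\widetilde W$ to an element of $W$.

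### 2.2. Harish-Chandra bimodules

In (L), let $\mathrm{Rep}$ be the category of rational $G$-modules.

In (I), let $\mathrm{Rep}$ be the category of integrable modules over Lusztig's divided-power form. We use $\Delta E_i=E_i\otimes1+K_i\otimes E_i$ and $\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i$. The $R$-matrix $\mathcal R$ is $q^{(\mathrm{wt},\mathrm{wt})}$ times a unipotent series in $U_q^-\otimes U_q^+$.

Throughout, $V$ and $V'$ denote objects of $\mathrm{Rep}$ that are free of finite rank over $k$. These objects generate $\mathrm{Rep}$ [Lu, Ch. 31]. We write $V(\nu)$ for the Weyl module of highest weight $\nu$.

In (I), let $\mathcal O$ be the Hopf algebra of matrix coefficients of such $V$, and put
$$\Phi(f)=(f\otimes\mathrm{id})(\mathcal R_{21}\mathcal R),\qquad U=\Phi(\mathcal O).$$
The map $\Phi$ is injective and equivariant for the adjoint actions. Its image is a subalgebra and a left coideal. Over $\mathrm{Frac}\,k$ this image becomes the ad-finite part of the simply connected $U_q\mathfrak g$ [BS, VY].

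In all cases $\mathcal H$ is the category of right $U$-modules in $\mathrm{Rep}$. Such a module is a bimodule by $ux=\sum(u_{(1)}\triangleright x)u_{(2)}$, and $\mathcal H$ is monoidal under $\otimes_U$.

The *free objects* $P_V=V\otimes U$ generate $\mathcal H$. They satisfy $P_V\otimes_UN=V\otimes N$ for any $U$-module $N$. The functor $V\mapsto P_V$ is monoidal, so free objects have free duals.

The Harish-Chandra isomorphism identifies $Z$ with a central subalgebra of invariants in $U$. In the quantum cases it is spanned by the $\Phi(\chi_\nu)$, where $\chi_\nu$ is the quantum trace of $V(\nu)$. Moreover [Dr],
$$\Phi(\chi_\nu f)=\Phi(\chi_\nu)\Phi(f).\tag{3}$$

In cases (L) and (Q), $\mathrm{Rep}$ is semisimple and we have two classical theorems. They are due to Kostant and Duflo in (L) [Di, Ch. 8], and to Joseph–Letzter in (Q) [JL1, JL2]; see also [VY].

- **Separation of variables.** $U$ is free over $Z$, and $P_V^{\rm inv}$ is free over $Z$ of rank $\dim V_0$.
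- **Annihilator theorem.** A Verma module with central character $\mathfrak m\subset Z$ has annihilator $\mathfrak mU$ in $U$.

### 2.3. The integral case

The following proof adapts Baumann's canonical basis argument [Ba].

**Lemma 1.** *In all cases $U$ is free over $Z$, and $(U\otimes_ZE)^{\rm inv}=E$ for every $Z$-module $E$.*

*Proof.* Only (I) needs an argument. Let $\mathbf B$ be the canonical basis of $U_q^-$, and write $|b|$ for the height of $b$. The elements that do not kill the highest vector of $V(\lambda)$ form the set
$$\mathbf B(\lambda)=\{b:\varepsilon_i(b)\le\langle\lambda,\alpha_i^\vee\rangle\text{ for all }i\},$$
where $\varepsilon_i(b)$ is the largest $n$ with $b\in U_q^-F_i^{(n)}$.

We use the integral Peter–Weyl theorem [Lu, Ch. 29; DG]. The algebra $\mathcal O$ is the union of the $k$-duals of the generalized $q$-Schur algebras $\mathbf S(\pi)$, where $\pi$ runs over finite saturated sets of dominant weights. The algebra $\mathbf S(\pi)$ has basis
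$$b\,1_\lambda\,b'^*\qquad(\lambda\in\pi,\ b,b'\in\mathbf B(\lambda)),$$
where $*$ is the anti-involution exchanging $E_i$ and $F_i$. Let $f^\lambda_{b,b'}$ be the dual basis of $\mathcal O$.

The product $\chi_\nu f^\lambda_{b,b'}$ involves only highest weights $\le\lambda+\nu$. To find its top coefficients, evaluate it on $c1_{\lambda+\nu}c'^*$. Only the term $1_\nu\otimes1_\lambda$ of $\Delta(1_{\lambda+\nu})$ contributes. Also, $\Delta(c)$ is $1\otimes c$ plus terms whose second factor has smaller height. The same holds for $c'^*$, up to a Cartan factor. Therefore
$$\chi_\nu f^\lambda_{b,b'}\in v^{\mathbb Z}f^{\lambda+\nu}_{b,b'}+\sum_{|c|+|c'|>|b|+|b'|}kf^{\lambda+\nu}_{c,c'}+\sum_{\mu<\lambda+\nu}\sum_{c,c'}kf^\mu_{c,c'}.$$

For each pair $(b,b')$, the weights $\lambda$ with $b,b'\in\mathbf B(\lambda)$ are exactly the $\lambda_0+\nu$ with $\nu$ dominant. Here $\langle\lambda_0,\alpha_i^\vee\rangle=\max(\varepsilon_i(b),\varepsilon_i(b'))$. By triangularity, the products $\chi_\nu f^{\lambda_0}_{b,b'}$ form a $k$-basis of $\mathcal O$. By (3), the $\Phi(f^{\lambda_0}_{b,b'})$ form a $Z$-basis of $U$.

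This basis contains $1$. So the equality $U^{\rm inv}=Z$, known over $\mathrm{Frac}\,k$, holds over $k$.

The layers of the Peter–Weyl filtration of $U$ are tensor products of two dual Weyl modules. They have no higher cohomology in $\mathrm{Rep}$, since higher Ext groups from Weyl modules to dual Weyl modules vanish (quantum Kempf vanishing [RH]). Now choose a finite projective resolution of $E$ over the regular ring $Z$. Tensoring it with $U$ gives a finite resolution of $U\otimes_ZE$ by objects that are acyclic for invariants. Taking invariants returns the original resolution and proves the second claim. ∎

### 2.4. The generic Verma module

Let $M$ be the Verma module over $K$ with generic highest weight and highest vector $m$. Thus $h\in\mathfrak t$ acts on $m$ by $h-\rho(h)$ in (L), and $K_{2\beta}$ acts by $q^{-2(\rho,\beta)}X^\beta$ in the quantum cases.

In the quantum cases $M$ is a module over the coideal subalgebra generated by $E_i$, $F_iK_i$ and $K_{2\beta}$, which contains $U$. It becomes an ordinary Verma module after adjoining square roots of the $X^\beta$. "Intertwiner" refers to this subalgebra.

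Let $M^\mu$ be the base change of $M$ along $t_\mu:K\to K$. Its highest weight is shifted by $\mu$, and $z\in Z$ acts on it by $t_\mu(z)$. These characters of $Z$ are distinct. Hence the standard filtration of $V\otimes M$ splits:
$$V\otimes M\cong\bigoplus_\mu V_\mu\otimes M^\mu .$$

The algebra $U_K$ acts faithfully on $M$. To see this, expand an element of the kernel in a $Z$-basis of $U$ and clear denominators. Specialize to each complex highest weight, with $v$ transcendental. By the annihilator theorem all coefficients vanish.

Consequently, for $P=P_V$ we have $P_K\subset\mathrm{Hom}_K(M,V\otimes M)$, and
$$P_K=\bigoplus_{\mu\in\mathrm{wt}V}P_\mu,\qquad P_\mu=\{p: zp=p\,t_\mu(z)\text{ for all }z\in Z\}.\tag{4}$$
Write $p_\mu=\pi_\mu(p)$ for the components. We record three further facts.

**(a)** Let $\mu$ be dominant and $V=V(\mu)$, with highest vector $v_\mu$. Let $\epsilon_\mu(p)$ be the coefficient of $v_\mu\otimes m$ in $p(m)$. Then
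$$\epsilon_\mu(P_V)\subset S,\qquad\epsilon_\mu(v_\mu\otimes1)=1,\qquad\epsilon_\mu(P_\nu)=0\ \ (\nu\ne\mu).$$
In case (I), the first assertion holds because the coefficient of $m$ in $\Phi(f)m$ is $\sum_\nu f(1_\nu)q^{-2(\rho,\nu)}X^\nu$.

**(b)** In case (I), the bimodule $P_V$ has an endomorphism $\Theta$ that acts on $P_\mu$ by $q^{(\mu,\mu)}X^\mu$. It is left multiplication by $\mathcal R_{21}\mathcal R(\theta_V\otimes1)\in\mathrm{End}(V)\otimes U$, where $\theta_V$ is the ribbon twist. The eigenvalue comes from the ribbon identity, since the twist acts by $q^{(\lambda,\lambda+2\rho)}$ in highest weight $\lambda$ [Dr].

**(c)** In cases (L) and (Q), $\mathrm{Hom}_{\mathcal H}(P_{V'},P_V)_K$ is the space of all intertwiners $V'\otimes M\to V\otimes M$. Indeed, it embeds in that space by faithfulness. By separation of variables, both have dimension $\sum_\mu\dim V'_\mu\dim V_\mu$. In particular,
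$$\mathrm{End}_{\mathcal H}(P_V)_K\cong\prod_\mu\mathrm{Mat}_{\dim V_\mu}(K),$$
with central idempotents $\pi_\mu$.

## 3. Generic half-braidings

Let $E$ be a flat $Z$-module. A half-braiding on $U\otimes_ZE$ is a natural isomorphism
$$c_X:E\otimes_ZX\to X\otimes_ZE\qquad(X\in\mathcal H)$$
satisfying the hexagon identity $c_{X\otimes Y}=(1\otimes c_Y)(c_X\otimes1)$.

Suppose we are given, for each $\mu\in\Lambda$, a $t_\mu$-semilinear bijection $\tau_\mu$ of $E_K$. For $P=P_V$, define a $K$-linear isomorphism
$$c_P:E\otimes_ZP_K\to P_K\otimes_KE_K,\qquad e\otimes p\mapsto\sum_\mu p_\mu\otimes\tau_\mu(e).\tag{5}$$

The decomposition (4) depends only on the $Z$-bimodule structure. So (5) is natural for *all $Z$-bimodule maps* between free objects. In particular, it commutes with both $U$-actions and with the adjoint action.

**Lemma 2.**

1. *The maps (5) commute with the action of $W$ through $K$ if and only if $w\tau_\mu w^{-1}=\tau_{w\mu}$ for all $w,\mu$.*
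2. *Suppose the maps (5) restrict to isomorphisms $E\otimes_ZP\to P\otimes_ZE$. Then they satisfy the hexagon identity on free objects if and only if $\tau_\nu\tau_\mu=\tau_{\mu+\nu}$ for all $\mu,\nu$.*

*Proof.* Part 1 follows from $wP_\mu=P_{w\mu}$, since every $\mu$ is a weight of some $V$.

For part 2, faithfulness allows us to test the hexagon identity for $P_V\otimes_UP_{V'}$ after tensoring with $M$. The module $V\otimes V'\otimes M$ is spanned by vectors $n$ lying in summands
$$M^{\mu+\nu}\subset V\otimes M^\nu\subset V\otimes V'\otimes M.$$
The left side of the identity sends $e\otimes n$ to $n\otimes\tau_{\mu+\nu}e$.

Write $\tau_\mu e=\sum a_ie_i$ with $a_i\in K$ and $e_i\in E$. Since $M^\nu$ is the base change of $M$ along $t_\nu$, the map $c_{P_V}\otimes1$ sends $e\otimes n$ to $\sum t_\nu(a_i)n\otimes e_i$. Applying $1\otimes c_{P_{V'}}$ gives
$$n\otimes\sum t_\nu(a_i)\tau_\nu e_i=n\otimes\tau_\nu\tau_\mu e .$$
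All pairs $(\mu,\nu)$ occur, and $E$ spans $E_K$. ∎

## 4. Codimension one

Fix a height-one prime $\mathfrak p\subset S$. Let $R=S_{\mathfrak p}$, with residue field $\kappa$. Suppose the set $\Pi$ of weights of $V$ lies in one coset of $\Lambda_0$. Every $V$ is a direct sum of modules of this kind.

Let $A\subset R^\Pi$ be the $R$-subalgebra generated by the tuples $(t_\mu z)_\mu$ for $z\in Z$. In case (I), include the further generator $(q^{(\mu,\mu)}X^\mu)_\mu$. By (4) and (b), the action of $A$ by $\sum a_\mu\pi_\mu$ preserves $P_R$, where $P=P_V$.

**Lemma 3.** *The set $\Pi$ has a partition into singletons and pairs such that $A$ is the product of one copy of $R$ for each singleton and one copy of $R\times_\kappa R$ for each pair. If a pair $\{\mu,\mu'\}$ occurs, there is a unique affine reflection $r$ with $\alpha_r\in\mathfrak p$. In that case $\alpha_r$ is a uniformizer of $R$, and $t_{\mu'}\in rt_\mu W$.*

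*Proof.* Write $\mu\sim\mu'$ if $a_\mu\equiv a_{\mu'}\pmod{\mathfrak p}$ for all $a\in A$. The projections $A\to R$ at inequivalent weights have comaximal kernels. So $A$ is the product of its projections to the equivalence classes. Suppose that $\mu\sim\mu'$ and $\mu\ne\mu'$.

*The prime $\mathfrak p$ meets $k$ in zero.* This is clear except in case (I). There, if $\mathfrak p\cap k\neq0$, then $\mathfrak p=(\mathfrak p\cap k)S$. The monomials $q^{(\mu,\mu)}X^\mu$ stay distinct modulo such a prime, contradicting $\mu\sim\mu'$. This is the step that handles roots of unity and positive characteristic. We may now replace $k$ by its fraction field, which has characteristic zero and in which $q$ is not a root of unity.

*The inertia group has order at most two.* Let $I\subset\widetilde W$ be the subgroup of those $x$ with $xf\equiv f\pmod{\mathfrak p}$ for all $f\in S$. A nontrivial translation has no fixed point on $\mathrm{Spec}\,S$, so $I$ embeds in $W$. If the fixed locus of $t_\nu w$ is nonempty, it has codimension $\mathrm{rank}(1-w)$. Thus every nontrivial element of $I$ maps to a reflection. The determinant is then injective on $I$, so $|I|\le2$.

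*The class is a pair.* The homomorphisms $t_\mu,t_{\mu'}:S\to\kappa$ agree on $S^W$. They therefore differ by an element of $W$, say $t_{\mu'}\equiv t_\mu w$. Put $r=t_{\mu'}w^{-1}t_\mu^{-1}$. Then $r$ is a nontrivial element of $I$, and it lies in $\Lambda_0\rtimes W$.

Write $r=t_\nu s_\alpha$. From $r^2=1$ we get $\nu\in\Lambda_0\cap\mathbb Q\alpha=\mathbb Z\alpha$. So $r$ is an affine reflection with $\alpha_r\in\mathfrak p$, and it is the only one because $|I|\le 2$. The element $\alpha_r$ is squarefree, hence a uniformizer. The relation $t_{\mu'}\in rt_\mu W$ determines $\mu'$ from $\mu$, so the class is $\{\mu,\mu'\}$.

*The corresponding factor is $R\times_\kappa R$.* The factor has the form $\{(a,b):a\equiv b\bmod\mathfrak p^n\}$ with $n\ge1$. For $z\in Z$,
$$t_\mu z-t_{\mu'}z=\alpha_r\,\partial_r(t_\mu z).$$
The map $\delta(f)=\partial_r(t_\mu f)\bmod\mathfrak p$ is a derivation $S\to\kappa$ along $t_\mu$. It is nonzero because $\partial_r(S)$ generates the unit ideal.

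The inertia group of $t_\mu^{-1}\mathfrak p$ in $W$ is $W\cap t_\mu^{-1}It_\mu$. This group is trivial since $\mu'\neq\mu$. Hence $S$ is unramified over $Z$ at that prime, and $\delta$ cannot vanish on $Z$. So $n=1$. ∎

## 5. Proof of Theorem A

**Step 1: flat $E$ and free objects.** Let $E\in\mathcal W$ be flat. Use (5) with $\tau_\mu=t_\mu$. For each height-one prime, we claim that
$$\gamma:E\otimes_ZA\to A\otimes_RE_R,\qquad e\otimes a\mapsto(a_\mu\,t_\mu e)_\mu$$
is a well-defined isomorphism. Here $Z$ maps to $A$ by $z\mapsto(t_\mu z)_\mu$.

On a singleton factor this holds because $t_\mu$ is a semilinear bijection of $E_S$. On a pair, tensor the exact sequence
$$0\to R\times_\kappa R\to R\times R\to\kappa\to0$$
with the flat module $E$ in each of the two ways. Both the source and the target of $\gamma$ become fiber products. By (1),
$$t_{\mu'}e=rt_\mu e\equiv t_\mu e\pmod{\alpha_rE_S}\qquad(e\in E).$$
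So the isomorphisms given by $t_\mu$ and $t_{\mu'}$ agree over $\kappa$, and they identify the two fiber products. This proves the claim.

Tensoring $\gamma$ with $P_R$ over $A$ shows that (5) identifies $E\otimes_ZP_R$ with $P_R\otimes_RE_R$.

By Lemma 1 and Lazard's theorem for $E$, both $E\otimes_ZP_S$ and $P_S\otimes_SE_S$ are flat over $S$. A flat module over a normal noetherian domain is the intersection of its localizations at height-one primes. This follows by tensoring it with the exact sequence $0\to S\to K\to\bigoplus_{\mathfrak p}K/S_{\mathfrak p}$. Hence (5) identifies these two $S$-modules.

By Lemma 2(1) we may take $W$-invariants. We obtain isomorphisms $c_P:E\otimes_ZP\to P\otimes_ZE$ in $\mathcal H$. They satisfy the hexagon identity by Lemma 2(2).

Formula (5) shows that $c$ is natural in $E$ and trivial when $E$ is the unit. Since $t_\mu$ acts diagonally on tensor products, it also gives
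$$c^{E\otimes E'}=(c^E\otimes1)(1\otimes c^{E'}).\tag{6}$$

**Step 2: all objects.** Both $E\otimes_ZX$ and $X\otimes_ZE$ preserve colimits in each variable. For $X\in\mathcal H$, choose a presentation $P_1\to P_0\to X\to0$ by direct sums of free objects. Define $c_X$ on cokernels.

This map is compatible with every morphism $P\to X$ from a sum of free objects. To see this, cover $P\times_XP_0$ by another such sum, which then surjects onto $P$. It follows that $c_X$ is independent of the presentation and natural in $X$.

Extend to all $E$ by using presentations by free $\mathbb H$-modules. The hexagon identity and (6) pass to quotients. We obtain a monoidal functor $\mathrm{Ngo}$, which is exact by Lemma 1.

The map $c_U$ is the flip. By naturality for the maps $U\to U\otimes_ZE'$, $u\mapsto u\otimes e'$, the map $c_{U\otimes_ZE'}$ is also the flip. So $\mathrm{Ngo}$ is braided.

**Step 3: full faithfulness.** By Lemma 1, every morphism $U\otimes_ZE\to U\otimes_ZE'$ in $\mathcal H$ is $1\otimes f$ for a unique $Z$-linear map $f$. For dominant $\mu$, (a) gives
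$$(\epsilon_\mu\otimes1)\,c\bigl(e\otimes(v_\mu\otimes1)\bigr)=t_\mu e\in E_S.\tag{7}$$
This holds for flat $E$ by (5), and for all $E$ by naturality.

If $1\otimes f$ respects the half-braidings, then $f_S$ commutes with the dominant translations by (7). It also commutes with $\mathrm{End}_Z(S)$. Hence it commutes with all of $\widetilde W$.

In the quantum cases these operators generate $\mathbb H$, by (2). In case (L), every element of an $\mathbb H$-module can be written as $e_0+\alpha_re_1$ with $e_0,e_1$ fixed by $r$, and $\partial_r$ sends this element to $2e_1$. So $f_S$ commutes with each $\partial_r$ in this case too.

**Step 4: base change.** For a commutative $k$-algebra $k'$, the base-changed categories consist of $k'$-module objects in $\mathcal W$ and $\mathcal H$. By naturality, $c$ commutes with the $k'$-actions on both $E$ and $X$. So it descends to tensor products over $Z\otimes_kk'$, together with all the identities above. Step 3 applies unchanged, because Lemma 1 and (7) hold for arbitrary $E$.

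**Step 5: the derived functor in (L) and (Q).** Let $\mathcal P$ be the category of free objects. They are compact projective generators, so $\mathcal C=D(\mathcal H)$ is the category of dg modules over $\mathcal P$.

The center $\mathcal Z(\mathcal C)$ is the totalization of the categories of multilinear functors $\mathcal P^n\to\mathcal C$. Functors with values in the heart form ordinary categories. The cosimplicial structure maps preserve them, since tensoring with a free object is exact. Hence the central objects of $\mathcal C$ that lie in the heart form exactly $\mathcal Z(\mathcal H)$. On flat objects, derived and ordinary tensor products agree. So $\mathcal Z(\mathcal H)^\flat$ is a full $E_2$-subcategory of $\mathcal Z(\mathcal C)$.

Let $\mathcal E\subset\mathcal W^\flat$ be the essentially small symmetric monoidal subcategory of objects countably generated over $Z$. It contains the module $\mathbb H$. Let $\widehat{\mathcal E}$ be the category of dg modules over $\mathcal E$, with Day convolution. Its universal property [HA, §4.8.1] gives continuous functors
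$$\Psi:\widehat{\mathcal E}\to\mathcal Z(\mathcal C),\qquad L:\widehat{\mathcal E}\to D(\mathcal W),$$
extending $\mathrm{Ngo}$ and the inclusion. Here $\Psi$ is $E_2$-monoidal and $L$ is symmetric monoidal.

The functor $L$ is evaluation at $\mathbb H$, so it is a localization. The composite of $\Psi$ with the forgetful functor to $\mathcal C$ equals $(U\otimes_Z-)\circ L$, because the two agree on $\mathcal E$. The forgetful functor is conservative, so $\Psi$ kills $\ker L$.

Thus $\Psi$ factors through $L$ as an $E_2$-functor. The resulting functor lifts $U\otimes_Z-$, and so it is $t$-exact. ∎

## 6. Proof of Theorem B

We now work in cases (L) and (Q). For $X\in\mathcal H$, put
$$X^Z=\{x\in X:zx=xz\text{ for all }z\in Z\}.$$
In case (L), the next lemma is closely related to Knop's description of commutants in rings of differential operators [Kn].

**Lemma 4.** *For $P=P_V$, multiplication $\varphi:P^{\rm inv}\otimes_ZU\to P$ is injective, with image $P^Z$.*

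*Proof.* Let $\mathfrak m\subset Z$ be a maximal ideal. Among the finitely many Verma modules with central character $\mathfrak m$, choose one, $N$, with minimal highest weight. It is simple.

By the annihilator theorem, $P/P\mathfrak m$ embeds in $\mathrm{Hom}(N,V\otimes N)$. A basis $p_1,\dots,p_n$ of $P^{\rm inv}/\mathfrak mP^{\rm inv}$ therefore gives linearly independent intertwiners $N\to V\otimes N$. Since $N$ is simple with scalar endomorphisms, their sum $N^n\to V\otimes N$ is injective.

So a relation $\sum p_iu_i=0$ in $P/P\mathfrak m$ forces $u_iN=0$ for all $i$. That means $u_i\in\mathfrak mU$. Thus $\varphi$ is injective modulo every maximal ideal.

On each isotypic component, $\varphi$ is a map of finite free $Z$-modules. It is therefore injective, with torsion-free cokernel.

The image lies in $P^Z$, and $(P^Z)_K=P_0$. By (c), the idempotent $\pi_0$ factors over $K$ through a finite sum of copies of $U$. Hence the image of $\varphi_K$ is $P_0$. So $P^Z/\mathrm{im}\,\varphi$ is both torsion and torsion-free. ∎

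If $E$ is flat, then $\mathrm{Ngo}(E)\otimes_U-=E\otimes_Z-$ is exact. By Theorem A, it remains to show that every flat $F\in\mathcal Z(\mathcal H)$ arises in this way.

**Step 1: the underlying bimodule.** We first run Lazard's argument. Let $X$ be the cokernel of a map $P_1\to P_0$ of free objects, and put $Y=\ker(P_0^\vee\to P_1^\vee)$. Flatness of $F$ gives
$$\mathrm{Hom}(X,F)=(F\otimes_UY)^{\rm inv}.$$
Taking invariants is exact. So any element of this space comes from $(F\otimes_UP^\vee)^{\rm inv}$ for some free $P$ and some map $P^\vee\to Y$. Dually, the given map $X\to F$ factors through $P$.

Every map from a finitely presented object to $F$ thus factors through a free object. Hence $F$ is a filtered colimit of free objects $P_i$.

Naturality of the half-braiding with respect to $\mathrm{End}_{\mathcal H}(U)=Z$ shows that $F=F^Z$. Since $Z$ is finitely generated, $(-)^Z$ commutes with filtered colimits. Lemma 4 now gives
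$$F=\varinjlim P_i^Z=U\otimes_ZE,\qquad E=F^{\rm inv}=\varinjlim P_i^{\rm inv}.$$
By separation of variables, $E$ is flat.

**Step 2: the action of $\widetilde W$.** Let $c$ be the half-braiding of $F$, and let $P$ be free. Applying $\mathrm{Hom}_{\mathcal H}(P,-)$ to $c_P$ gives an isomorphism of $\mathrm{End}(P)$-bimodules
$$E\otimes_Z\mathrm{End}(P)\to\mathrm{End}(P)\otimes_ZE.$$

Extend scalars to $K$ and use (c). On the matrix algebra indexed by $\mu$, a bimodule isomorphism is the identity tensored with a $K$-linear isomorphism $E\otimes_{Z,t_\mu}K\to E_K$. Such an isomorphism is the same as a $t_\mu$-semilinear bijection $\tau_\mu$ of $E_K$. Considering $P\oplus P'$ shows that $\tau_\mu$ does not depend on $P$. So $c$ has the form (5).

Since $c$ is defined over $Z$ and satisfies the hexagon identity, Lemma 2 applies. The $\tau_\mu$ and $W$ therefore define a semilinear action of $\widetilde W$ on $E_K$. From now on we write $t_\mu$ for $\tau_\mu$.

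Formula (7) shows that $t_\mu E\subset E_S$ for dominant $\mu$. Conjugating by $W$ gives this for all $\mu$. So $\widetilde W$ preserves $E_S$.

**Step 3: condition (1).** The condition holds for $r\in W$, and it is invariant under conjugation by $\widetilde W$. By (2), this finishes case (Q).

In case (L), (2) leaves only the reflections with $\alpha_r=\alpha^\vee-1$, where $\alpha$ is simple. For such an $r$, take
$$\mathfrak p=(\alpha_r),\qquad V=V(2\rho),\qquad\mu=2\rho-2\alpha.$$
We claim that $\mu$ belongs to a pair in Lemma 3.

Suppose not. Then $\pi_\mu\in A$, so $\pi_\mu$ acts on $V\otimes M_R$, where $M_R$ is the Verma module over $R$. Consider the sum of the weight spaces whose weights differ from the highest weight by multiples of $\alpha$. Modulo $\mathfrak p$, this sum is the $\mathfrak{sl}_2$-module $V(2)\otimes M(0)$.

The idempotent $\pi_\mu$ cuts out a direct summand with the character of the simple Verma module $M(-2)$. So $M(-2)$ is a direct summand of $V(2)\otimes M(0)$. This is impossible, because $V(2)\otimes M(0)$ is projective in category $\mathcal O$ and $M(-2)$ is not. The claim follows.

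Let the pair be $\{\mu,\mu'\}$. The argument just given shows that $\pi_\mu$ does not preserve $P_R$, whereas $\pi_\mu+\pi_{\mu'}\in A$ does. Choose $p=p_\mu+p_{\mu'}\in P_R$ with $p_\mu\notin P_R$. For $e\in E$ we have
$$p_\mu\otimes(1-r)t_\mu e=c(e\otimes p)-p\otimes t_{\mu'}e\ \in\ P_R\otimes_RE_R.$$

The module $P_R$ is free over the discrete valuation ring $R$, and some coordinate of $p_\mu$ has a pole. Hence
$$(1-r)t_\mu e\in E_S\cap\alpha_rE_R=\alpha_rE_S,$$
where the equality uses flatness of $E$. The set $t_\mu E$ generates $E_S$ over $S$, so the twisted Leibniz rule gives (1).

Thus $E\in\mathcal W^\flat$. By (5), $F=\mathrm{Ngo}(E)$ as a central object. ∎

## 7. Proofs of Theorem C and Corollary D

*Proof of Theorem C.* Consider another lift. For flat $E$, Step 2 of §6 shows that its half-braiding has the form (5) for a second semilinear action $\tau$ of $\widetilde W$ on $E_K$. This action is natural in $E$.

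Take $E_S=\mathbb H$, so that $E_K=K\rtimes\widetilde W$. For $x\in\widetilde W$, the operator $\tau(x)$ commutes with right multiplication by $\mathbb H$. It is therefore left multiplication by an element of $K\rtimes\widetilde W$. Semilinearity forces this element to be $a_xx$ with $a_x\in K^\times$.

By naturality for maps $\mathbb H\to E_S$, we get $\tau(x)=a_xx$ on every flat object. On the unit the half-braiding is trivial, so $a_x=1$. The two lifts thus agree on flat objects. Every object is a quotient of a flat one, so they agree everywhere. ∎

*Proof of Corollary D.* Convolution is given by $F\star N=F\otimes^L_UN$ [BFO, GG].

Assume (1). Then $F=F\star\delta_1$ lies in degree $0$. Any $U$-module $N$ is a $U$-module direct summand of the $D$-module $D(G)\otimes_UN\cong\mathcal O(G)\otimes N$. So $F$ is flat over $U$, and Theorem B gives (2).

If (2) holds, then $F\star N=E\otimes_ZN$, which gives (1). Condition (2) also gives (3), by the description of very central modules in [GG] quoted in §1. By the same description, (3) implies $F\cong U\otimes_ZF^G$. This is flat over $U$, so (1) holds.

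Finally, let $F$ be finitely generated over $U$, and choose a surjection $P_V\to F$ in $\mathcal H$. By (c), $\mathcal H$ becomes semisimple after extension of scalars to $K$. So the surjection splits over $K$, and hence over $\mathrm{Frac}\,Z$. Since $F$ is finitely presented, there is a nonzero $z\in Z$ such that $z\cdot\mathrm{id}_F$ factors through $P_V$.

For any $D$-module $N$ and any $i>0$, the element $z$ therefore kills the $D(G)$-module
$$H^{-i}(F\star N)=\mathrm{Tor}_i^U(F,N).$$
The ring $D(G)$ is simple, so this module is zero. This proves (1). ∎
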